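\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\operatorname{res}}

\begin{document}
\title[Embeddings of spaces of $\R$-places]{A short proof and a correction
of the embedding theorem for spaces of $\R$-places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a real closed field $R$, a formally real extension $F$, and an
$\R$-place $\xi$ of $F$ with valuation $v$. We give a short proof that the
restriction $M(F(y))\to M(R(y))$ has a continuous section consisting of
extensions of $\xi$ if and only if $vR$ is convex in $vF$, and that this
section is unique. This yields all assertions of the embedding theorem of
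K.~and F.-V.~Kuhlmann except the necessity of convexity when $F$ is not real
closed. We show by a counterexample that this remaining assertion is false.
\end{abstract}
\maketitle

\section{Introduction}
An \textbf{$\R$-place} of a field $K$ is a place with values in the circle
$\R\cup\{\infty\}$. The set $M(K)$ of these places is a compact Hausdorff
space, with a subbasis formed by the sets
\[
H'(f)\>=\>\{\zeta\in M(K)\mid 0<\zeta(f)<\infty\}\>,\qquad f\in K\>.
\]
As we may compose $f$ with M\"obius transformations over $\mathbb Q$, this is
the coarsest topology in which all mappings $\zeta\mapsto\zeta(f)$ are
continuous. Every ordering of $K$ induces an $\R$-place, which sends each
element bounded by an integer to the real number infinitely close to it, and
all other elements to $\infty$. Every $\R$-place arises in this way. For these
facts, see \cite[\S\S3 and 9]{l}. We write $v_\zeta$ for the valuation of
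$\zeta$; it is the \textbf{canonical valuation} of each ordering inducing
$\zeta$. A real closed field $R$ has only one $\R$-place $\xi_R$, and its value
group is divisible.

For an extension $L|K$, the restriction $\res:M(L)\to M(K)$ is continuous. We
call a mapping $\iota:M(K)\to M(L)$ \textbf{compatible with restriction} if
$\res\circ\iota=\mathrm{id}$. If such a mapping is continuous, then it is a
topological embedding.

Throughout, $R$ is real closed, $F$ is a formally real extension of $R$, and
$y$ is transcendental over $F$. The main theorem of K.~and F.-V.~Kuhlmann
\cite[Theorem~2]{kk} makes the following assertions about continuous
embeddings of $M(R(y))$ in $M(F(y))$ compatible with restriction.
\begin{itemize}
\item[(A)] There is one if $vR$ is convex in $vF$ for the canonical valuation
$v$ of some ordering of $F$. In particular, there is one if $R$ is archimedean.
\item[(B)] If there is one, then $vR$ is convex in $vF$ for some ordering
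of $F$.
\item[(C)] If $F$ is real closed, then there is at most one.
\end{itemize}
Their proof, the only one known to us, starts from the criterion of \cite{kmo}
for two cuts in $R$ to give the same $\R$-place. It compares two topologies on
the set of cuts, determines how ball cuts and non-ball cuts extend to $F$, and
checks continuity for each type of cut. Assertion (B) is proved there only for
real closed $F$ (see \cite[Section~5]{kk}).

We will say that an embedding $\iota$ \textbf{lies over} $\xi\in M(F)$ if
$\iota(\zeta)|_F=\xi$ for all $\zeta\in M(R(y))$. In Section~\ref{sectemb}, we
will prove:

\begin{theorem}\label{main}
Take a real closed field $R$, a formally real extension $F$ of $R$, and
$\xi\in M(F)$ with valuation $v$. There is a continuous embedding of $M(R(y))$
in $M(F(y))$ which is compatible with restriction and lies over $\xi$ if and
only if $vR$ is convex in $vF$. There is at most one such embedding.
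\end{theorem}

If $R$ is archimedean, then $vR=\{0\}$ is convex. If $F$ is real closed, then
every embedding lies over $\xi_F$. Hence we obtain:

\begin{corollary}
Assertions {\rm (A)} and {\rm (C)} hold, and {\rm (B)} holds for real closed
$F$.
\end{corollary}

Theorem~\ref{main} also contains the partial uniqueness result of
\cite[Section~5]{kk} for two orderings of $F$ with the same $\R$-place. What it
does not give is (B) for arbitrary $F$. This cannot be proved, as we will show
in Section~\ref{sectex}:

\begin{theorem}\label{counter}
There are a real closed field $R$ and a formally real extension $F$ such that
$M(R(y))$ has a continuous embedding in $M(F(y))$ compatible with restriction,
while $vR$ is not convex in $vF$ for any ordering of $F$.
\end{theorem}

So the statement of \cite[Theorem~2]{kk} has to be amended, and
Theorem~\ref{main} does this while keeping $F$ arbitrary.

The proof of Theorem~\ref{main} occupies Sections~\ref{sectlem}
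and~\ref{sectemb} and uses no result of \cite{kk} or \cite{kmo}. We do not
construct the embedding place by place. Its image is the set of accumulation
points of the places $f\mapsto\xi(f(a))$, $a\in R$. A computation with one
linear polynomial shows that restriction is injective on this set, and
compactness then provides the continuity.

Several ingredients have predecessors. The density statement in
Lemma~\ref{dense} appears in \cite{kk}, where it is also used to prove
uniqueness; see \cite{bkk} for general function fields. Its proof rests on the
classical description of the orderings of $R(y)$ (cf.\ \cite{g}). The two cases
in Lemma~\ref{linear} are those which underlie the criterion of \cite{kmo}, and
the lemma is close to the results on small subbases in \cite{k}. Extending an
ordering by approximating it with points of the smaller field is the idea of a
coheir in model theory \cite{lp}.

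\section{Orderings, evaluations and $\R$-places}\label{sectlem}
If $K$ is real closed, then every nonzero element of $K(y)$ is a product of a
constant and of integer powers of polynomials $y-c$ and $(y-c)^2+b^2$, where
$c\in K$ and $b\in K^\times$. In particular, an ordering of $K(y)$ is determined
by the signs of the elements $y-c$.

For $a\in R$, we define the \textbf{evaluation place} $\eps_a\in M(R(y))$ by
\[
\eps_a(f)\>:=\>\xi_R(f(a))\>,
\]
where the value is $\infty$ if $a$ is a pole of $f$.

\begin{lemma}\label{dense}
Take an ordering of $R(y)$ and a neighborhood $U$ of its place $\zeta$. Then
there are $d,e\in R\cup\{\pm\infty\}$ with $d<y<e$ such that $\eps_a\in U$ for
all $a\in R$ with $d<a<e$. Hence for every finite $E\subset R$, the places
$\eps_a$ with $a\in R\setminus E$ lie dense in $M(R(y))$.
\end{lemma}
\begin{proof}
We may assume that $U=H'(f_1)\cap\ldots\cap H'(f_m)$. Choose $n\in\N$ such that
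$1/n<\zeta(f_j)<n$ for all $j$. Then all $f_j-1/n$ and $n-f_j$ are positive.
Choose $d<y<e$ such that none of them has a zero or pole in the interval
$(d,e)$ of $R$. By the factorization above, they are positive at every
$a\in(d,e)$. So $1/n\leq\eps_a(f_j)\leq n$, and $\eps_a\in U$.
\end{proof}

\begin{lemma}\label{linear}
Take a real closed field $K$. If $\zeta_1,\zeta_2\in M(K(y))$ agree on all
polynomials of degree $1$, then $\zeta_1=\zeta_2$.
\end{lemma}
\begin{proof}
Suppose first that for every $c\in K$ there is $b\in K^\times$ such that the
common value $\zeta_j(b(y-c))$ is neither $0$ nor $\infty$. We may choose $b$ so
that this value is positive. Then $y-c$ has the sign of $b$ in every ordering
that induces $\zeta_1$ or $\zeta_2$. So these orderings coincide, and
$\zeta_1=\zeta_2$.

Otherwise, there is $z=y-c$ such that $\zeta_1(bz)=\zeta_2(bz)\in\{0,\infty\}$
for all $b\in K^\times$. For $0\ne n\in\Z$, the same then holds for $bz^n$,
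because $b$ or $-b$ is an $n$-th power. Hence every nonzero $f\in K[z]$ has a
monomial $m_f$ such that $\zeta_1(m/m_f)=\zeta_2(m/m_f)=0$ for all other
monomials $m$ of $f$. Thus $\zeta_j(f/m_f)=1$. For nonzero $f,g\in K[z]$ we
obtain $\zeta_j(f/g)=\zeta_j(m_f/m_g)$, which does not depend on $j$.
\end{proof}

The next lemma is needed only for uniqueness.

\begin{lemma}\label{eval}
Take $\xi\in M(F)$ and $f\in F(y)$. For all but finitely many $a\in R$, every
$\eta\in M(F(y))$ which extends both $\xi$ and $\eps_a$ satisfies
$\eta(f)=\xi(f(a))$.
\end{lemma}
\begin{proof}
It suffices to show for each nonzero polynomial $f$ that $f(a)\ne0$ and
$\eta(f/f(a))=1$, with finitely many exceptions $a$. Set $v=v_\xi$. After
dividing $f$ by a coefficient of least value, we may assume that all
coefficients have value $\geq0$ and that one of them is $1$. At most $\deg f$
elements $a\in R$ satisfy $vf(a)>vR$. Indeed, otherwise Lagrange interpolation
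would express the coefficient $1$ as an $R$-linear combination of elements of
value $>vR$.

For any other $a$, choose $r\in R^\times$ with $vf(a)\leq vr$. The polynomial
$(f-f(a))/r$ is a sum of terms $c\cdot s(y-a)^k$, where $c$ is a coefficient of
$f$, $s\in R$ and $k\geq1$. Since $\xi(c)\ne\infty$ and $\eps_a(s(y-a)^k)=0$, it
is sent to $0$ by $\eta$. As $\xi(r/f(a))\ne\infty$, it follows that
$\eta(f/f(a)-1)=0$.
\end{proof}

\section{Embeddings of $M(R(y))$ in $M(F(y))$}\label{sectemb}
We now prove Theorem~\ref{main}. We fix an ordering of $F$ that induces $\xi$.

\medskip\noindent
\textbf{Existence.} Assume that $vR$ is convex in $vF$. Being divisible, $vR$ is
then also convex in the divisible hull of $vF$, which is the value group of the
real closure $F'$ of $F$. An embedding for $F'$, followed by restriction to
$F(y)$, gives one for $F$ that lies over $\xi$. So we may assume that $F$ is
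real closed.

For $a\in R$, let $\tilde\eps_a\in M(F(y))$ be the place $f\mapsto\xi(f(a))$; it
extends $\eps_a$. For finite $E\subset R$, let $Y_E$ be the closure of
$\{\tilde\eps_a\mid a\in R\setminus E\}$, and set
\[
Y\>:=\>\bigcap_E Y_E\>.
\]
The set $\res(Y_E)$ is compact, and dense by Lemma~\ref{dense}, so it equals
$M(R(y))$. Thus each fiber of $\res$ meets every member of the directed family
of compact sets $Y_E$, and hence meets $Y$. That is, $\res(Y)=M(R(y))$.

We show that $\res$ is injective on $Y$. Take distinct $\eta_1,\eta_2\in Y$. By
Lemma~\ref{linear}, they differ on some $\ell=by+c\in F[y]$ with $b\ne0$, and we
may assume that $\eta_1(\ell)\ne\infty$. Choose disjoint neighborhoods
$W_1\subseteq\R$ of $\eta_1(\ell)$ and $W_2$ of $\eta_2(\ell)$. By the definition
of $Y$, there are distinct $a,a',a''\in R$ such that $\xi(\ell(a))$ and
$\xi(\ell(a'))$ lie in $W_1$ and $\xi(\ell(a''))$ lies in $W_2$. Taking
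differences, we find that
\[
v(b(a'-a))\>\geq\>0\>\geq\>v(b(a''-a))\>.
\]
So $vb$ lies between two elements of $vR$. By convexity, $vb=vr$ for some
$r\in R^\times$. Now
\[
\eta_j(\ell)\>=\>\xi(b/r)\cdot\eta_j(r(y-a))+\xi(\ell(a))\qquad(j=1,2)\>,
\]
where $\xi(b/r)\in\R^\times$ and $\xi(\ell(a))\in\R$. Hence $\eta_1$ and $\eta_2$
differ on $r(y-a)\in R(y)$.

Therefore, $\res:Y\to M(R(y))$ is a continuous bijection of compact Hausdorff
spaces. Its inverse is the required embedding.

\medskip\noindent
\textbf{Necessity.} Assume that $vR$ is not convex in $vF$. Take $0<c\in F$ such
that $vc\notin vR$ lies between two elements of $vR$. Then $c$ is
transcendental over $R$ and lies between two positive elements of $R$. We order
$R(y)$ through the embedding $y\mapsto c$ and denote the induced place by
$\zeta_0$.

Take any $\iota$ that is compatible with restriction and lies over $\xi$, and
set $\varphi(\zeta):=\iota(\zeta)(y/c)$. For $a\in R^\times$ we have that
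$\eps_a(y/a)=1$, whence $\varphi(\eps_a)=\xi(a/c)$. Given a neighborhood $U$ of
$\zeta_0$, choose $d<c<e$ as in Lemma~\ref{dense}. We may assume that $d$ and
$e$ are positive elements of $R$. As $vc\notin vR$, we have that $vd>vc>ve$. So
$2d$ and $e/2$ lie in $(d,e)$, and
\[
\varphi(\eps_{2d})\>=\>0\>,\qquad\varphi(\eps_{e/2})\>=\>\infty\>.
\]
Thus $\varphi$ takes both values $0$ and $\infty$ in every neighborhood of
$\zeta_0$, and $\iota$ is not continuous.

\medskip\noindent
\textbf{Uniqueness.} Take two embeddings $\iota_1,\iota_2$ as in the theorem,
and $f\in F(y)$. By Lemma~\ref{eval}, the continuous functions
$\zeta\mapsto\iota_j(\zeta)(f)$ agree at $\eps_a$ for all but finitely many $a$.
By Lemma~\ref{dense}, they agree everywhere. Hence $\iota_1=\iota_2$, and
Theorem~\ref{main} is proved.\qed

\section{An embedding without convexity}\label{sectex}
In this section we prove Theorem~\ref{counter}. We take $R$ to be the power
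series field $\R((t^{\R}))$, with $t>0$ and $vt^\gamma=\gamma$, and write $\xi$
for $\xi_R$. This field is real closed and complete, with $vR=\R$ and residue
field $\R$. It is also maximal, that is, every proper valued extension enlarges
the value group or the residue field (see \cite[Theorem~4.3.7]{ep} and
\cite[Section~2]{ku}).

Set $y_a:=y-a$ for $a\in R$, and $y_\infty:=1/y$. We say that $\zeta\in M(R(y))$
is \textbf{centered at} $a\in R\cup\{\infty\}$ if $v_\zeta y_a>vR$. This holds
for at most one $a$.

\begin{lemma}\label{centered}
If $vR$ is convex in $v_\zeta R(y)$, then $\zeta$ is centered at some $a$.
\end{lemma}
\begin{proof}
The residue field of $\zeta$ is $\R$, so $v_\zeta R(y)\ne vR$ by maximality. As
$(y-c)^2+b^2$ has value $2\min\{v_\zeta(y-c),vb\}$, factorization shows that
$v_\zeta(y-c)\notin vR$ for some $c\in R$. By convexity, this value is $>vR$ or
$<vR$. Accordingly, $\zeta$ is centered at $c$ or at $\infty$.
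\end{proof}

So convexity already fails in $R(y)$, except at the centered places. For each
$a$, we will adjoin a function $x_a$ that destroys convexity at $a$. It behaves
like a logarithm of $1/|y_a|$.

We consider functions from cofinite subsets of $R$ to $R$, and identify two of
them if they agree outside a finite set. They form a ring containing $R(y)$.
For $a\in R\cup\{\infty\}$ and $k\in\N$, we define
\[
s_{a,k}\>:=\>\sum_{n=1}^{k}\frac{t^{2n}}{t^{2n}+y_a^2}\>,\qquad
x_a\>:=\>\sum_{n=1}^{\infty}\frac{t^{2n}}{t^{2n}+y_a^2}\>.
\]
Take $c\in R$ with $y_a(c)\in R^\times$. At $c$, the $n$-th term lies between $0$
and $1$. It has residue $1$ if $n<vy_a(c)$, and value $2(n-vy_a(c))$ if
$n>vy_a(c)$. So the series converges at $c$, and
\begin{equation}\label{est}
0\leq s_{a,k}(c)\leq x_a(c)\>,\qquad vy_a(c)-1\leq\xi(x_a(c))<\infty\>.
\end{equation}
Let $A$ be the ring generated over $R(y)$ by all $x_a$.

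Take $\zeta\in M(R(y))$. By Lemma~\ref{dense}, the sets
$\{c\in R\setminus E\mid\eps_c\in U\}$, with $E$ finite and $U$ a neighborhood of
$\zeta$, form a filter base. A statement holds \textbf{near} $\zeta$ if it holds
on one of these sets, and $\lim_\zeta f$ denotes the limit of $\xi(f(c))$ in
$\R\cup\{\infty\}$ along this filter. We write $f\sim g$ if $f$ and $g$ do not
vanish near $\zeta$ and $\lim_\zeta f/g=1$. Note that $\lim_\zeta r=\zeta(r)$ for
$r\in R(y)$. Applying this to $r=y_a/t^N$, we see that $vy_a(c)$ tends to
$+\infty$ if $\zeta$ is centered at $a$, and is bounded from above near $\zeta$
otherwise.

We will use the following standard fact \cite[Section~2.2]{fp} for the complete
algebraically closed field $C=R(i)$. {\it Let $X\ne\emptyset$ be the complement
in $C\cup\{\infty\}$ of a nonempty finite union of open discs. Let $\cO(X)$ be
the ring of uniform limits on $X$ of rational functions without poles in $X$.
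Then every nonzero element of $\cO(X)$ is the product of a rational function
and a unit of $\cO(X)$.} Note that the functions in $\cO(X)$ are bounded.

\begin{lemma}\label{local}
Take $\zeta\in M(R(y))$ and $0\ne f\in A$.

\noindent
a) If $f$ is a polynomial over $R(y)$ in functions $x_a$ for which $\zeta$ is
not centered at $a$, then $f\sim r$ for some $r\in R(y)^\times$.

\noindent
b) Assume that $\zeta$ is centered at $a$. For $r\in R(y)^\times$ and
$0\ne k\in\Z$, the limit $\lim_\zeta rx_a^k$ exists and is $0$ or $\infty$.
Further, $f\sim rx_a^k$ for some $r\in R(y)^\times$ and some $k\geq0$.
\end{lemma}
\begin{proof}
a) Let $S$ be the finite set of indices $a$ that occur; we may assume that
$S\ne\emptyset$. As $f\ne0$, there is $c_0\in R$ with $y_a(c_0)\in R^\times$ for
all $a\in S$, at which the coefficients of $f$ are defined and $f(c_0)\ne0$. For
large $N\in\N$, the set
\[
X\>:=\>\{z\in C\cup\{\infty\}\mid vy_a(z)\leq N\mbox{ for all }a\in S\}
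\]
contains $c_0$ and all $c$ near $\zeta$. (Here $vy_a(z)=-\infty$ at the pole of
$y_a$.) It is the complement of a finite union of open discs. For $a\in S$ and
$n>N$, the $n$-th term of $x_a$ has no pole in $X$, and has value $\geq2(n-N)$
there. So $x_a$ is the sum of $s_{a,N}$ and an element of $\cO(X)$. Clearing
finitely many poles, we find $q\in C(y)$ such that $qf$ extends to an element of
$\cO(X)$ that does not vanish at $c_0$.

By the fact quoted above, $f=r_0u$ on $X\cap R$ up to finitely many points, with
$r_0\in C(y)^\times$ and $u$ a unit of $\cO(X)$. Since $u^{-1}$ is bounded, a
sufficiently close rational approximation $r_1$ of $u$ satisfies $v(r_1/u-1)>0$
on $X$. Write $r_0r_1=r+ir'$ with $r,r'\in R(y)$. As $f$ takes its values in
$R$, and $v(\alpha+i\beta)=\min\{v\alpha,v\beta\}$ for $\alpha,\beta\in R$, we
obtain that $v(r(c)/f(c)-1)>0$ for all but finitely many $c\in X\cap R$. Hence
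$f\sim r$.

b) By (\ref{est}), $vx_a(c)=0$ near $\zeta$, and $\lim_\zeta x_a=\infty$. Taking
the leading term of $r$ at $a$, we have that $r\sim by_a^n$ with $b\in R^\times$
and $n\in\Z$. If $n\ne0$ or $vb\ne0$, then $v(by_a(c)^n)$ has a constant nonzero
sign near $\zeta$, so $\lim_\zeta rx_a^k$ is $0$ or $\infty$. Otherwise,
$\lim_\zeta r=\xi(b)\in\R^\times$, and $\lim_\zeta rx_a^k$ is $\infty$ for $k>0$
and $0$ for $k<0$.

Now write $f$ as a sum of terms $h_kx_a^k$ with distinct exponents $k$ and
nonzero $h_k$ that do not involve $x_a$. Part a) applies to each $h_k$. Hence the
quotient of any two distinct terms has limit $0$ or $\infty$. So there is one
term $h_kx_a^k$ such that all others, divided by it, have limit $0$. Then
$f\sim h_kx_a^k\sim rx_a^k$ for some $r\in R(y)^\times$.
\end{proof}

By this lemma, a nonzero $f\in A$ has no zeros near any $\zeta$. As $M(R(y))$ is
compact, $f$ has only finitely many zeros. So $A$ is a domain, and its quotient
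field $L$ again consists of functions. The lemma also shows that
\[
\sigma(\zeta)(f)\>:=\>\lim\nolimits_\zeta f
\]
exists for all $f\in L$. Sums and products pass to the limit whenever they are
defined in $\R\cup\{\infty\}$, so $\sigma(\zeta)$ is an $\R$-place of $L$. It
extends $\zeta$.

The mapping $\sigma:M(R(y))\to M(L)$ is continuous. Indeed, take $f\in L$ and a
closed neighborhood $W$ of $\sigma(\zeta)(f)$. There is an open $U\ni\zeta$ such
that $\xi(f(c))\in W$ for all but finitely many $c$ with $\eps_c\in U$. Then
$\sigma(\zeta')(f)\in W$ for all $\zeta'\in U$.

Next, we remove unwanted orderings by adjoining square roots. This step is
modeled on the realization of closed subspaces by Efrat and Osiak \cite{eo}.

\begin{lemma}\label{roots}
There are an algebraic extension $F$ of $L$ and a continuous mapping
$\tau:M(R(y))\to M(F)$ with $\res\circ\tau=\sigma$, such that every $h\in F$
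satisfying $0<\tau(\zeta)(h)<\infty$ for all $\zeta$ is a square in $F$.
\end{lemma}
\begin{proof}
Consider the pairs $(F,\tau)$ with $F$ in a fixed algebraic closure of $L$,
$\tau$ continuous and $\res\circ\tau=\sigma$, ordered by extension. Continuity
is tested on one element of $F$ at a time, so Zorn's Lemma provides a maximal
pair. Let $Z$ be the image of $\tau$, and suppose that $h$ as in the lemma is
not a square. The set
\[
Z'\>:=\>\{\eta\in M(F(\sqrt h))\mid\eta|_F\in Z\,,\ \eta(\sqrt h)\in[0,\infty]\}
\]
is compact. Every $\omega\in Z$ has an extension $\eta\in Z'$, because an ordering
inducing $\omega$ makes $h$ positive and thus extends to $F(\sqrt h)$ with
$\sqrt h>0$.

This extension is unique. To see this, write a nonzero element as
$g=d(p+q\sqrt h)$ with $d,p,q\in F$, where $\omega(p)$ and $\omega(q)$ are finite
and not both $0$. The real numbers
$\eta(p\pm q\sqrt h)=\omega(p)\pm\omega(q)\sqrt{\omega(h)}$ are not both $0$. So
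one of the expressions
\[
g\>=\>d\,(p+q\sqrt h)\>=\>\frac{d\,(p^2-q^2h)}{p-q\sqrt h}
\]
determines $\eta(g)$ from $\omega$. Hence $\res:Z'\to Z$ is a homeomorphism, and
$\tau$ lifts to $F(\sqrt h)$. This contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Take $F$ and $\tau$ as in Lemma~\ref{roots}. As $F$ has an $\R$-place, it is
formally real. By (\ref{est}), for all $a$, all $k\in\N$ and all real $\gamma>0$,
the functions
\[
1-t^\gamma x_a^2\qquad\mbox{and}\qquad 2-\frac{s_{a,k}}{1+x_a^2}
\]
have their residues in $[1,2]$ at all but finitely many $c\in R$. So their values
under every $\tau(\zeta)$ lie in $[1,2]$, and they are squares in $F$.

Take any ordering of $F$, with place $\omega$ and canonical valuation $v$, and
suppose that $vR$ is convex in $vF$. By Lemma~\ref{centered}, the restriction of
$\omega$ to $R(y)$ is centered at some $a$. Then $\omega(s_{a,k})=k$. Since
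$s_{a,k}\leq2(1+x_a^2)$ for all $k$, we find that $vx_a<0$. Since
$t^\gamma x_a^2\leq1$, we obtain
\[
-\gamma\>\leq\>2vx_a\><\>0\qquad\mbox{for all real }\gamma>0\>.
\]
So $2vx_a$ lies between $-1$ and $0$ but not in $vR=\R$, a contradiction.

It remains to find the embedding. We rename the element $y$ of $F$ as $z$, and
let $y$ be a new variable over $F$. As in \cite[Section~9]{kk}, we compose with
a rational place. Let $\pi:F(y)\to F\cup\{\infty\}$ be the evaluation at $z$, and
set
\[
\iota(\zeta)\>:=\>\tau(\zeta)\circ\pi\>\in\>M(F(y))\>.
\]
For every $f\in F(y)$, the value $\iota(\zeta)(f)=\tau(\zeta)(\pi(f))$ depends
continuously on $\zeta$. For $r\in R(y)$, we have that
$\iota(\zeta)(r)=\tau(\zeta)(r(z))=\zeta(r)$. Hence $\iota$ is a continuous
embedding compatible with restriction.
\end{proof}

In this example, $\iota(\zeta)|_F=\tau(\zeta)$ varies with $\zeta$. By
Theorem~\ref{main}, this must happen in every counterexample to (B).

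\end{document}
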